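\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bfSigma}{\mathbf{\Sigma}}
\newcommand{\bfPi}{\mathbf{\Pi}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title[Optimal bounds for back-and-forth types]{An Elementary Proof of the Optimal Bounds for Back-and-Forth Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{03C15, 03C75, 03E15}

\begin{abstract}
Chen, Gonzalez, and Harrison-Trainor proved that the back-and-forth relation $\mc M\leq_\alpha\mc N$ is $\bfPi^0_{2\alpha}$-complete, and found the optimal Borel complexity of $\{\mc N:\mc M\leq_\alpha\mc N\}$ and $\{\mc N:\mc N\leq_\alpha\mc M\}$ for every countable $\alpha\geq1$. We give a short proof of their whole theorem. The upper bounds that do not come straight from the definition follow from one lemma. The lower bounds are built from two operations on directed graphs, without jump inversion or the pair and tree of structures theorems. In every case but one, our reductions produce isomorphic structures on positive instances, so that there is no winning strategy to construct.
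\end{abstract}

\maketitle

\section{Introduction}

Since the work of Scott \cite{Scott} and Karp \cite{Karp}, back-and-forth games have been the usual way to measure how closely two countable structures resemble each other. \textsf{Spoiler} picks finite tuples from the two structures alternately while counting down an ordinal, and \textsf{Duplicator} tries to match each tuple in the opposite structure. The positions won by \textsf{Duplicator} are recorded by the following relations. Throughout, languages are countable and relational, and ordinals are countable.

\begin{definition}\label{def:bf}
Let $\bar a\in\mc M$ and $\bar b\in\mc N$ be tuples of equal length.
\begin{itemize}
\item $(\mc M,\bar a)\leq_0(\mc N,\bar b)$ means that $\bar a$ and $\bar b$ agree on the first $|\bar a|$ atomic formulas.
\item For $\alpha\geq1$, $(\mc M,\bar a)\leq_\alpha(\mc N,\bar b)$ means that, whenever $\beta<\alpha$ and $\bar d\in\mc N$, some $\bar c\in\mc M$ satisfies $(\mc N,\bar b\bar d)\leq_\beta(\mc M,\bar a\bar c)$.
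\end{itemize}
We write $\equiv_\alpha$ when $\leq_\alpha$ holds in both directions.
\end{definition}

These relations match the $\Sigma_\alpha/\Pi_\alpha$ hierarchy of $\mc L_{\omega_1\omega}$; see \cite[Theorem II.36]{MonBook}.

\begin{theorem}[Karp \cite{Karp}]
For $\alpha\geq1$, we have $(\mc M,\bar a)\leq_\alpha(\mc N,\bar b)$ if and only if $\bar b$ satisfies in $\mc N$ all the $\Pi_\alpha$ formulas that $\bar a$ satisfies in $\mc M$.
\end{theorem}

\noindent In particular, $\leq_\alpha$ is a preorder, and it implies $\equiv_\beta$ for $\beta<\alpha$. Hence only $\beta=\alpha$ matters in the definition of $\leq_{\alpha+1}$, and $\leq_\lambda$ is symmetric when $\lambda$ is zero or a limit.

Let $\Mod(\mc L)$ be the Polish space of $\mc L$-structures with domain $\omega$. Each round of the game costs two quantifiers, so $\leq_\alpha$ is a $\bfPi^0_{2\alpha}$ relation on $\Mod(\mc L)$. (Here $2(\lambda+n)=\lambda+2n$ for $\lambda$ zero or a limit.) Chen, Gonzalez, and Harrison-Trainor showed that this count is exact, but that most of the doubling disappears once one of the structures is held fixed.

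\begin{theorem}[{\cite[Theorem 1.3]{CGHT}}]\label{thm:main}
Let $\mc L$ have a relation symbol of arity at least $2$, and let $\alpha\geq1$. Then $\{(\mc M,\mc N):\mc M\leq_\alpha\mc N\}$ is $\bfPi^0_{2\alpha}$-complete. For every $\mc M$, the two subsets of $\Mod(\mc L)$ below lie in the classes shown, where $\lambda$ is a limit ordinal and $\beta$ is arbitrary.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\alpha & U_\alpha=\{\mc N:\mc M\leq_\alpha\mc N\} & D_\alpha=\{\mc N:\mc N\leq_\alpha\mc M\}\\ \hline
1&\bfPi^0_1&\bfPi^0_2\\
2&\bfPi^0_4&\bfPi^0_3\\
\lambda&\bfPi^0_\lambda&\bfPi^0_\lambda\\
\lambda+1&\bfPi^0_{\lambda+2}&\bfPi^0_{\lambda+2}\\
\lambda+2&\bfPi^0_{\lambda+4}&\bfPi^0_{\lambda+3}\\
\beta+3&\bfPi^0_{\alpha+2}&\bfPi^0_{\alpha+3}
\end{array}
\]
For each entry there is an $\mc M$ for which the set is complete for that class.
\end{theorem}

\noindent The introduction of \cite{CGHT} lists $\bfPi^0_{\lambda+4}$ for $D_{\lambda+2}$. This is a misprint: the lemmas in Sections 3 and 5 of that paper give $\bfPi^0_{\lambda+3}$, and by Corollary \ref{cor:exceptional} below the set is never $\bfPi^0_{\lambda+4}$-complete.

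Most of the proof in \cite{CGHT} concerns the lower bounds. It makes separate constructions at the finite levels and carries them upward by jump inversion \cite{GHKMMS}. That step rests on the Ash--Knight pair of structures theorem \cite{AK}, on bi-interpretations with structural jumps, and on a change of topology. The set $U_{\lambda+1}$ needs a further construction, based on Montalb\'an's tree of structures theorem \cite{MonStages}.

The proof given here assumes only Karp's theorem, the basic properties of the Borel hierarchy \cite[Section 22]{Kechris}, and the fact that a $\Pi_\alpha$ sentence defines a $\bfPi^0_\alpha$ set. The main idea is to ask for more from a reduction: on a positive instance the two structures should be \emph{isomorphic}. Take infinitely many copies of each member of a family $\X$, and then add infinitely many copies of one more structure $\mc G$. If $\mc G$ already occurs in $\X$, nothing has changed. If $\mc G\nleq_\alpha\mc A$ for all $\mc A\in\X$, then \textsf{Spoiler} detects the change at level $\alpha+1$ by pointing at $\mc G$. Three uses of this observation give every lower bound except the one for $D_{\beta+3}$. In that case isomorphism is impossible, and we add one short game argument.

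Several ingredients have earlier sources. The union step in Lemma \ref{lem:closure} is a stripped-down form of the construction in \cite[Section 2]{CGHT}. Stronger, effective relatives of Proposition \ref{prop:pairs}, also with isomorphism on positive instances, are due to Harrison-Trainor \cite{HT} at finite levels and to Andrews, Gonzalez, and Zhu \cite{AGZ} at computable levels; they lead to the lightface complexity of $U_\alpha$. Lemma \ref{lem:relative} adapts Montalb\'an's method of defining back-and-forth types within a class that has only countably many of them \cite{MonCount}. The graphs of Lemma \ref{lem:bits} are a version of the back-and-forth trees of Hirschfeldt and White \cite{HW}. Finally, the use of a family of sets ordered by inclusion in Section \ref{sec:stairs}, and the construction with finite sets in Section \ref{sec:last}, follow \cite[Section 4]{CGHT}. Our choice of family is different. It yields isomorphism, and it lets $U_{\lambda+1}$ be treated together with the general case.

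\section{The complexity of the back-and-forth relations on pairs of structures}\label{sec:pairs}

All of our examples are directed graphs. This suffices for any $\mc L$ as in Theorem \ref{thm:main}: interpret one symbol $R(x_1,\dots,x_k)$ as the edge relation $E(x_1,x_2)$, and leave the other symbols empty. This translation is continuous and is quantifier-free in both directions, so it preserves and reflects $\leq_\alpha$ for $\alpha\geq1$. When working with graphs we take $\leq_0$ to be equality of atomic types. As the language is finite, this does not affect $\leq_\alpha$ for $\alpha\geq1$.

\subsection{Two operations on graphs}

A \emph{rooted graph} is a countably infinite directed graph in which exactly one vertex, the \emph{root}, has a loop, and every vertex can be reached from the root by a directed path. To \emph{hang} a rooted graph $\mc A$ from a vertex $s$ of another graph, add a disjoint copy of $\mc A$ and replace the loop at its root by an edge from $s$ to that root. We call the copy a \emph{piece}, and its former root the \emph{top} of the piece.

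\begin{itemize}
\item The \emph{comb} $\la\mc A_i\ra_{i\in\omega}$ has vertices $s_0,s_1,\dots$, a loop at $s_0$, and edges in both directions between $s_i$ and $s_{i+1}$. From each $s_i$ we hang $\mc A_i$.
\item The \emph{bundle} $[\X]$ of a nonempty countable family $\X$ of rooted graphs has a vertex $s_0$ with a loop. From $s_0$ we hang infinitely many copies of each member of $\X$.
\end{itemize}

In both cases we call the vertices $s_i$ the \emph{skeleton}. Combs and bundles are rooted graphs, and the isomorphism type of $[\X]$ depends only on which isomorphism types occur in $\X$. We present rooted graphs on $\omega$ with root $0$. Using fixed bijections to do so, both operations are continuous functions of the indexed family of pieces.

\begin{lemma}\label{lem:pieces}
Let $\mc A$ and $\mc B$ be two combs or two bundles.
\begin{enumerate}
\item List their pieces as $(\mc A_i)$ and $(\mc B_i)$, in the given order for combs and in any order for bundles. Suppose that $(\mc A_i,\bar a_i)\leq_\alpha(\mc B_i,\bar b_i)$ for all $i$, with all but finitely many of the tuples empty. Then for every tuple $\bar s$ from the skeleton,
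\[(\mc A,\bar s\bar a_0\bar a_1\cdots)\leq_\alpha(\mc B,\bar s\bar b_0\bar b_1\cdots).\]
\item Let $u\in\mc A$ and $v\in\mc B$ be the tops of pieces $\mc A'$ and $\mc B'$. If $\alpha\geq1$ and $(\mc A,u)\leq_\alpha(\mc B,v)$, then $\mc A'\leq_\alpha\mc B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use induction on $\alpha$. The atomic type of the whole tuple is determined by $\bar s$ and the atomic types in the pieces, which gives the case $\alpha=0$. For $\alpha\geq1$, \textsf{Duplicator} copies the part of a move that lies in the skeleton and answers in each piece separately.

(2) A piece consists of the vertices reachable from its top, so it is defined from the top by a $\Sigma_1$ formula that does not depend on the graph. Given a $\Pi_\alpha$ sentence, restrict its quantifiers to the vertices reachable from $x$, and replace $E(y,z)$ by $E(y,z)\vee y=z=x$. The result is equivalent to a $\Pi_\alpha$ formula, and it holds of a top exactly when the sentence holds in the piece. Now apply Karp's theorem.
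\end{proof}

\begin{lemma}\label{lem:ops}
Let $\alpha\geq1$.
\begin{enumerate}
\item $\la\mc A_i\ra_i\leq_\alpha\la\mc B_i\ra_i$ if and only if $\mc A_i\leq_\alpha\mc B_i$ for all $i$.
\item If some $\mc G\in\Y$ has $\mc G\nleq_\alpha\mc A$ for all $\mc A\in\X$, then $[\X]\nleq_{\alpha+1}[\Y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) From right to left this is Lemma \ref{lem:pieces}(1). For the converse, let $\varepsilon_i(x)$ say that there are distinct $z_0,\dots,z_i$ with a loop at $z_0$, two-way edges between consecutive $z_j$, and a one-way edge from $z_i$ to $x$. In any comb, the only solution of this existential formula is the top of the $i$th piece. If $\varphi(x)$ is $\Pi_\alpha$, then so is $\forall x(\varepsilon_i(x)\to\varphi(x))$, up to equivalence. Hence the two $i$th tops are related by $\leq_\alpha$, and Lemma \ref{lem:pieces}(2) applies.

(2) \textsf{Spoiler} plays the root of $[\Y]$ and the top of a copy of $\mc G$. \textsf{Duplicator} has to reply with the root of $[\X]$ and the top of a copy of some $\mc A\in\X$. If this reply won at level $\alpha$, Lemma \ref{lem:pieces}(2) would give $\mc G\leq_\alpha\mc A$.
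\end{proof}

\subsection{The lower bound for pairs}

\begin{definition}
For $\alpha\geq1$, an \emph{$\alpha$-test} for $P\subseteq2^\omega$ is a pair $(\mc A(x),\mc B(x))$ of rooted graphs, depending continuously on $x\in2^\omega$, such that
\[x\in P\Longrightarrow\mc A(x)\cong\mc B(x)\qquad\text{and}\qquad x\notin P\Longrightarrow\mc A(x)\nleq_\alpha\mc B(x).\]
\end{definition}

An $\alpha$-test reduces $P$ to $\leq_\alpha$, and it is also a $\gamma$-test for every $\gamma>\alpha$.

\begin{lemma}\label{lem:closure}
If each of $P_0,P_1,\dots$ has an $\alpha$-test, then $\bigcap_iP_i$ has an $\alpha$-test and $\bigcup_iP_i$ has an $(\alpha+1)$-test.
\end{lemma}

\begin{proof}
Let $(\mc A_i,\mc B_i)$ be a test for $P_i$, with $x$ suppressed. By Lemma \ref{lem:ops}(1), the pair $(\la\mc A_i\ra_i,\la\mc B_i\ra_i)$ is an $\alpha$-test for the intersection.

For the union, let $\mc G=\la\mc A_i\ra_i$, and let $\mc G_i$ be the same comb with $\mc B_i$ in place of its $i$th piece. Consider the pair
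\[[\mc G_0,\mc G_1,\dots],\qquad[\mc G,\mc G_0,\mc G_1,\dots].\]
If $x\in P_i$ for some $i$, then $\mc G\cong\mc G_i$, so the two bundles are isomorphic. Otherwise $\mc G\nleq_\alpha\mc G_i$ for every $i$, by Lemma \ref{lem:ops}(1), and Lemma \ref{lem:ops}(2) applies.
\end{proof}

To start the induction, let $\zero_1$ be the graph on $\omega$ with an edge from $0$ to every vertex, and let $\one_1$ have in addition an edge from $1$ to $0$. Only $\one_1$ has a two-way edge between distinct vertices, so $\zero_1\nleq_1\one_1$. Write an open set $S\subseteq2^\omega$ as a disjoint union of clopen sets $V_1,V_2,\dots$, and let $\chi^1_S(x)$ be $\zero_1$ with an edge from $n$ to $0$ added if $x\in V_n$. This is continuous in $x$, and
\begin{equation}\label{eq:base}
\chi^1_S(x)\cong\one_1\text{ for }x\in S,\qquad\chi^1_S(x)\cong\zero_1\text{ for }x\notin S.
\end{equation}

\begin{proposition}\label{prop:pairs}
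For $\alpha\geq1$, every $\bfPi^0_{2\alpha}$ set has an $\alpha$-test. Hence $\leq_\alpha$ is $\bfPi^0_{2\alpha}$-complete.
\end{proposition}

\begin{proof}
We use induction on $\alpha$, applying Lemma \ref{lem:closure} at each step. An open set $S$ has the $1$-test $(\chi^1_S(x),\one_1)$, and a $\bfPi^0_2$ set is a countable intersection of open sets. A $\bfPi^0_{2\alpha+2}$ set is a countable intersection of countable unions of $\bfPi^0_{2\alpha}$ sets. For $\lambda$ a limit, a $\bfPi^0_{2\lambda}$ set is a countable intersection of sets each of which is $\bfPi^0_{2\beta}$ for some $1\leq\beta<\lambda$.
\end{proof}

\section{Upper bounds for the $\alpha$-types of a fixed structure}\label{sec:upper}

Fix a countable structure $\mc M$ in any language. For tuples $\bar a\in\mc M$ and $\bar b\in\omega$ of equal length, put
\begin{align*}
U_\alpha(\bar a,\bar b)&=\{\mc N:(\mc M,\bar a)\leq_\alpha(\mc N,\bar b)\},\\
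D_\alpha(\bar a,\bar b)&=\{\mc N:(\mc N,\bar b)\leq_\alpha(\mc M,\bar a)\}.
\end{align*}
Empty tuples give the sets $U_\alpha$ and $D_\alpha$ of Theorem \ref{thm:main}. For $\alpha\geq1$, Definition \ref{def:bf} says that
\begin{equation}\label{eq:rec}
\begin{aligned}
U_\alpha(\bar a,\bar b)&=\bigcap_{\beta<\alpha}\ \bigcap_{\bar d\in\omega}\ \bigcup_{\bar c\in\mc M}D_\beta(\bar a\bar c,\bar b\bar d),\\
D_\alpha(\bar a,\bar b)&=\bigcap_{\beta<\alpha}\ \bigcap_{\bar c\in\mc M}\ \bigcup_{\bar d\in\omega}U_\beta(\bar a\bar c,\bar b\bar d).
\end{aligned}
\end{equation}

\subsection{The general case}

The doubling of quantifiers disappears on structures that realize only types found in $\mc M$. Let $C_\alpha$ be the set of $\mc N$ such that for all $\beta<\alpha$ and $\bar d\in\mc N$ there is $\bar e\in\mc M$ with $(\mc N,\bar d)\equiv_\beta(\mc M,\bar e)$. These sets decrease as $\alpha$ grows, and $C_0$ is the whole space. Below, $\bfPi^0_0$ means clopen.

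\begin{lemma}\label{lem:relative}
Relative to $C_\alpha$, each $U_\alpha(\bar a,\bar b)$ is $\bfPi^0_\alpha$ and each $D_\alpha(\bar a,\bar b)$ is $\bfPi^0_{\alpha+1}$. The set $C_\alpha$ itself is $\bfPi^0_{\alpha+2}$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$, the case $\alpha=0$ being clear. Let $\alpha\geq1$. For $\beta<\alpha$ and $\bar e\in\mc M$, call $(\beta,\bar e)$ \emph{forbidden} if there is no $\bar c$ with $(\mc M,\bar e)\leq_\beta(\mc M,\bar a\bar c)$. This condition does not involve $\mc N$. For $\mc N\in C_\alpha$ we claim that
\[\mc N\notin U_\alpha(\bar a,\bar b)\iff\mc N\in U_\beta(\bar e,\bar b\bar d)\text{ for some $\bar d$ and some forbidden }(\beta,\bar e).\]
The left side says that for some $\beta<\alpha$ and $\bar d$, no $\bar c$ satisfies $(\mc N,\bar b\bar d)\leq_\beta(\mc M,\bar a\bar c)$. If so, choose $\bar e$ with $(\mc M,\bar e)\equiv_\beta(\mc N,\bar b\bar d)$; then $(\beta,\bar e)$ is forbidden by transitivity. Conversely, if $(\mc M,\bar e)\leq_\beta(\mc N,\bar b\bar d)$ with $(\beta,\bar e)$ forbidden, transitivity shows that there is no such $\bar c$.

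By the claim and the induction hypothesis, $U_\alpha(\bar a,\bar b)$ is $\bfPi^0_\alpha$ relative to $C_\alpha$. By \eqref{eq:rec} and the induction hypothesis, $D_\alpha(\bar a,\bar b)$ is $\bfPi^0_{\alpha+1}$ relative to $C_\alpha$. Finally,
\[C_\alpha=\bigcap_{\beta<\alpha}\Bigl(C_\beta\cap\bigcap_{\bar d}\bigcup_{\bar e}\bigl(U_\beta(\bar e,\bar d)\cap D_\beta(\bar e,\bar d)\bigr)\Bigr).\]
The term indexed by $\beta$ is $\bfPi^0_{\beta+3}$, and $\beta+3\leq\alpha+2$.
\end{proof}

\begin{corollary}\label{cor:general}
For every $\beta$, the set $U_{\beta+1}$ is $\bfPi^0_{\beta+3}$ and the set $D_{\beta+2}$ is $\bfPi^0_{\beta+5}$.
\end{corollary}

\begin{proof}
Each back-and-forth relation implies equivalence at all lower levels, so $D_{\beta+2}\subseteq U_{\beta+1}\subseteq C_\beta$. Relative to the $\bfPi^0_{\beta+2}$ set $C_\beta$, the sets $D_\beta(\bar a,\bar b)$ are $\bfPi^0_{\beta+1}$. By \eqref{eq:rec}, the sets $U_{\beta+1}(\bar a,\bar b)$ are then relatively $\bfPi^0_{\beta+3}$, and $D_{\beta+2}$ is relatively $\bfPi^0_{\beta+5}$.
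\end{proof}

\subsection{Small ordinals and ordinals near limits}

The entries for $D_1$ and for $\alpha=\lambda,\lambda+1$ are instances of the bound $\bfPi^0_{2\alpha}$. The set $U_1$ is closed: $\leq_0$ has finitely many classes on tuples of a given length, so each union in \eqref{eq:rec} is a finite union of clopen sets. Two entries are left.

\begin{corollary}\label{cor:exceptional}
If $\lambda$ is zero or a limit, then $D_{\lambda+2}$ is $\bfPi^0_{\lambda+3}$.
\end{corollary}

\begin{proof}
Since $\leq_\lambda$ is symmetric, $D_{\lambda+2}\subseteq U_{\lambda+1}\subseteq C_{\lambda+1}$. Relative to the $\bfPi^0_{\lambda+3}$ set $C_{\lambda+1}$, the sets $U_{\lambda+1}(\bar a,\bar b)$ are $\bfPi^0_{\lambda+1}$. So $D_{\lambda+2}$ is $\bfPi^0_{\lambda+3}$ by \eqref{eq:rec}.
\end{proof}

\section{Lower bounds for the $\alpha$-types of a fixed structure}\label{sec:lower}

Call a test $(\mc A(x),\mc B(x))$ \emph{left-constant} if $\mc A(x)$ is a graph $\mc M$ independent of $x$, and \emph{right-constant} if $\mc B(x)$ is. A left-constant $\alpha$-test reduces its set to $U_\alpha$ for this $\mc M$, and a right-constant one reduces it to $D_\alpha$. Thus a lower bound follows from a test of the appropriate kind for a single complete set. The construction for intersections in Lemma \ref{lem:closure} preserves both kinds.

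For each $\alpha\geq1$ fix successor ordinals $\alpha_0\leq\alpha_1\leq\cdots$ with supremum $\alpha$, taking $\alpha_j=\alpha$ for all $j$ when $\alpha$ is a successor.

\subsection{Coding one bit}

\begin{lemma}\label{lem:bits}
For each successor ordinal $\alpha$ there are rooted graphs $\zero_\alpha\nleq_\alpha\one_\alpha$ with the following property. For every $\bfSigma^0_\alpha$ set $S\subseteq2^\omega$ there is a continuous map $\chi^\alpha_S$ such that $\chi^\alpha_S(x)\cong\one_\alpha$ for $x\in S$ and $\chi^\alpha_S(x)\cong\zero_\alpha$ for $x\notin S$.
\end{lemma}

\begin{proof}
Level $1$ is \eqref{eq:base}. Let $\alpha\geq1$ be any ordinal, and assume the lemma for all successors up to and including $\alpha$. We prove it for $\alpha+1$. For $k\leq\omega$, let $\mc H_k$ be the comb whose $j$th piece is $\zero_{\alpha_j}$ for $j<k$ and $\one_{\alpha_j}$ for $j\geq k$. Put
\[\zero_{\alpha+1}=[\mc H_k:k<\omega],\qquad\one_{\alpha+1}=[\mc H_k:k\leq\omega].\]
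For finite $k$, the $k$th pieces show that $\mc H_\omega\nleq_\alpha\mc H_k$. So $\zero_{\alpha+1}\nleq_{\alpha+1}\one_{\alpha+1}$ by Lemma \ref{lem:ops}.

Let $S=\bigcup_iP_i$, with each $P_i$ in $\bfPi^0_\alpha$. Write the complement of $P_i$ as an increasing union $\bigcup_jS_{ij}$ with $S_{ij}\in\bfSigma^0_{\alpha_j}$, and let $\mc G_i(x)=\la\chi^{\alpha_j}_{S_{ij}}(x)\ra_j$. If $x\in P_i$, then $\mc G_i(x)\cong\mc H_\omega$. Otherwise $\mc G_i(x)\cong\mc H_k$ for the least $k$ with $x\in S_{ik}$. So we may take
\[\chi^{\alpha+1}_S(x)=[\,\mc H_k\ (k<\omega),\ \mc G_i(x)\ (i<\omega)\,].\qedhere\]
\end{proof}

\begin{corollary}\label{cor:easy}
If $\alpha$ is a successor, then every $\bfPi^0_\alpha$ set has a left-constant $\alpha$-test, and every $\bfPi^0_{\alpha+1}$ set has a right-constant $\alpha$-test. If $\lambda$ is a limit, then every $\bfPi^0_\lambda$ set has $\lambda$-tests of both kinds.
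\end{corollary}

\begin{proof}
For $S\in\bfSigma^0_\alpha$, the pair $(\zero_\alpha,\chi^\alpha_S(x))$ is an $\alpha$-test for the complement of $S$, and $(\chi^\alpha_S(x),\one_\alpha)$ is an $\alpha$-test for $S$. The remaining assertions follow by taking countable intersections.
\end{proof}

This gives the lower bounds for $U_1$ and $U_\lambda$, and for $D_1$, $D_2$, $D_\lambda$, $D_{\lambda+1}$, and $D_{\lambda+2}$.

\subsection{The remaining lower bounds for $U_\alpha$}\label{sec:stairs}

Fix $\alpha\geq1$. Let $\alpha^*=\alpha+1$ if $\alpha$ is a successor, and $\alpha^*=\alpha$ if $\alpha$ is a limit. In either case, every $\bfPi^0_{\alpha^*}$ set has the form $\bigcap_jS_j$ with $S_j\in\bfSigma^0_{\alpha_j}$.

We index combs by $\omega^2$ through a fixed bijection with $\omega$. For $T\subseteq\omega^2$, let $\widehat T$ be the comb whose $(i,j)$th piece is $\one_{\alpha_j}$ if $(i,j)\in T$ and $\zero_{\alpha_j}$ otherwise. Since $\zero_{\alpha_j}\nleq_\alpha\one_{\alpha_j}$, Lemma \ref{lem:ops}(1) gives
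\begin{equation}\label{eq:incl}
\widehat T\leq_\alpha\widehat{T'}\ \Longrightarrow\ T\supseteq T'.
\end{equation}

Call $T$ \emph{tall} if it contains a full column $\{i\}\times\omega$. Call $T$ a \emph{staircase} if $(i,j)\in T$ implies $(i',j')\in T$ for all $i'\geq i$ and $j'\leq j$. In a tall staircase, the columns before the first full one are finite, and all later columns are full. So there are only countably many tall staircases, and we can form
\[\mc K=[\,\widehat T:T\text{ is a tall staircase}\,].\]

\begin{lemma}\label{lem:stairs}
Every $\bfPi^0_{\alpha^*+2}$ set $P$ has an $(\alpha+1)$-test of the form $(\mc K,\mc K_P(x))$.
\end{lemma}

\begin{proof}
Write $P=\bigcap_n\bigcup_i\bigcap_jS_{nij}$ with $S_{nij}\in\bfSigma^0_{\alpha_j}$. We may assume that $S_{nij}$ increases with $i$ and decreases with $j$. Indeed, we can replace it by $\bigcup_{i'\leq i}\bigcap_{j'\leq j}S_{ni'j'}$, which is still $\bfSigma^0_{\alpha_j}$; by the pigeonhole principle, this does not change $\bigcup_i\bigcap_jS_{nij}$. Then each
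\[T_n(x)=\{(i,j):x\in S_{nij}\}\]
is a staircase, and $x\in P$ if and only if every $T_n(x)$ is tall. The comb $\mc T_n(x)=\la\chi^{\alpha_j}_{S_{nij}}(x)\ra_{(i,j)}$ is a copy of $\widehat{T_n(x)}$ that depends continuously on $x$. Put
\[\mc K_P(x)=[\,\widehat T\ (T\text{ a tall staircase}),\ \mc T_n(x)\ (n<\omega)\,].\]
If $x\in P$, no new isomorphism type has been added, so $\mc K\cong\mc K_P(x)$. If $x\notin P$, some $T_n(x)$ is not tall. By \eqref{eq:incl}, $\mc T_n(x)\nleq_\alpha\widehat T$ for every tall $T$, so $\mc K\nleq_{\alpha+1}\mc K_P(x)$ by Lemma \ref{lem:ops}(2).
\end{proof}

Take $\mc M=\mc K$. With $\alpha=\lambda$, the lemma shows that $U_{\lambda+1}$ is $\bfPi^0_{\lambda+2}$-hard. With $\alpha=\beta+1$, it shows that $U_{\beta+2}$ is $\bfPi^0_{\beta+4}$-hard. This completes the column for $U_\alpha$.

\subsection{The remaining lower bound for $D_\alpha$}\label{sec:last}

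Only $D_{\beta+3}$ is left, and tests cannot reach it. A set with a right-constant $\gamma$-test is a continuous preimage of $C_\gamma\cap D_\gamma$, so it is $\bfPi^0_{\gamma+2}$ by Lemma \ref{lem:relative}. We therefore need a way for \textsf{Duplicator} to win on bundles that are not isomorphic.

\begin{lemma}\label{lem:dup}
We have $[\X]\leq_{\alpha+1}[\Y]$ provided that:
\begin{enumerate}
\item[(a)] for each $\mc A\in\X$ there is $\mc B\in\Y$ with $\mc B\leq_\alpha\mc A$; and
\item[(b)] for each $\mc B\in\Y$ and $\bar b\in\mc B$ there are $\mc A\in\X$ and $\bar a\in\mc A$ with $(\mc B,\bar b)\leq_\alpha(\mc A,\bar a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textsf{Spoiler}'s first move meets finitely many pieces of $[\Y]$. \textsf{Duplicator} uses (b) to answer in distinct pieces of $[\X]$, and answers the root with the root. Call an unused piece $\mc B$ of $[\Y]$ and an unused piece $\mc A$ of $[\X]$ \emph{partners} if $\mc B\leq_\alpha\mc A$. By (a), and by (b) for the empty tuple, every unused piece on either side has infinitely many partners. Going back and forth, we obtain a bijection between the unused pieces that matches each with a partner. Now apply Lemma \ref{lem:pieces}(1).
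\end{proof}

\begin{lemma}\label{lem:last}
For each successor ordinal $\alpha$ there is a graph $\mc M$ such that $\{\mc N:\mc N\leq_{\alpha+2}\mc M\}$ is $\bfPi^0_{\alpha+5}$-hard.
\end{lemma}

\begin{proof}
We keep the notation of Section \ref{sec:stairs}, where now $\alpha_j=\alpha$ and $\alpha^*+2=\alpha+3$. A standard argument gives $\one_\alpha\leq_\alpha\zero_\alpha$. Otherwise some $\Pi_\alpha$ sentence would hold in $\one_\alpha$ and fail in $\zero_\alpha$, and Lemma \ref{lem:bits} would make every $\bfSigma^0_\alpha$ subset of $2^\omega$ a $\bfPi^0_\alpha$ set. Let
\[\mc F=[\,\widehat T:T\subseteq\omega^2\text{ is finite}\,].\]

\begin{claim}
$\mc K\nleq_{\alpha+1}\mc F$, and $\mc F\leq_{\alpha+1}\mc K_P(x)$ for all $P\in\bfPi^0_{\alpha+3}$ and all $x$.
\end{claim}

\begin{proof}
The empty set contains no tall staircase, so the first part follows from \eqref{eq:incl} and Lemma \ref{lem:ops}(2). For the second part we check the hypotheses of Lemma \ref{lem:dup}, using $\one_\alpha\leq_\alpha\zero_\alpha$ and Lemma \ref{lem:pieces}(1). For (a), $\omega^2$ is a tall staircase, and $\widehat{\omega^2}\leq_\alpha\widehat T$ for every $T$. For (b), each piece of $\mc K_P(x)$ is isomorphic to some $\widehat T$. Given $\bar b\in\widehat T$, let $T'$ be the finite set of those $(i,j)\in T$ for which $\bar b$ meets the $(i,j)$th piece. The pieces met by $\bar b$ are the same in $\widehat T$ and $\widehat{T'}$. Every other piece is either the same or changes from $\one_\alpha$ to $\zero_\alpha$. Hence $(\widehat T,\bar b)\leq_\alpha(\widehat{T'},\bar b)$.
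\end{proof}

Write a given $\bfPi^0_{\alpha+5}$ set as $Q=\bigcap_m\bigcup_kP_{mk}$ with $P_{mk}\in\bfPi^0_{\alpha+3}$, and put
\[\mc N_m(x)=[\,\mc F,\ \mc K_{P_{mk}}(x)\ (k<\omega)\,].\]
Suppose that $x\notin\bigcup_kP_{mk}$. By the Claim and Lemma \ref{lem:stairs}, $\mc K\nleq_{\alpha+1}\mc A$ for every piece $\mc A$ of $\mc N_m(x)$. So $\mc N_m(x)\nleq_{\alpha+2}[\mc F,\mc K]$ by Lemma \ref{lem:ops}(2).

Suppose instead that $x\in\bigcup_kP_{mk}$. By the Claim, $\mc F\leq_{\alpha+1}\mc A$ for every piece $\mc A$ of $\mc N_m(x)$. By Lemma \ref{lem:stairs}, copies of both $\mc F$ and $\mc K$ occur among these pieces. These two facts give (a) and (b) of Lemma \ref{lem:dup} at level $\alpha+1$, so $\mc N_m(x)\leq_{\alpha+2}[\mc F,\mc K]$.

Let $\mc M$ be the comb all of whose pieces are $[\mc F,\mc K]$. By Lemma \ref{lem:ops}(1),
\[x\in Q\iff\la\mc N_m(x)\ra_m\leq_{\alpha+2}\mc M,\]
and the comb on the right depends continuously on $x$.
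\end{proof}

With $\alpha=\beta+1$, this gives an $\mc M$ for which $D_{\beta+3}$ is $\bfPi^0_{\beta+6}$-hard. The proof of Theorem \ref{thm:main} is complete.

\end{document}
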